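# A short elementary proof of the $O((nm)^{3/2}\log(nm))$ bound for the maximum overlap of orthogonal polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrahamsen, Bhore, Buchin, Conradi, Jin, Nusser and Rehs showed that the maximum overlap under translation of two orthogonal polygons with $n$ and $m$ vertices can be computed in $O((nm)^{3/2}\log(nm))$ time. We give a short, self-contained proof. Its only subroutines are sorting, running sums and the planar Graham scan. It uses no polygon decomposition, segment tree, three-dimensional convex hull or general-position assumption.

## 1. Introduction

For polygons $P$ and $Q$ with $n$ and $m$ vertices, let
$$F(x,y)=\operatorname{area}\bigl(P\cap(Q+(x,y))\bigr).$$
Mount, Silverman and Wu [12] showed how to maximize $F$ for simple polygons in $O((nm)^2\log(nm))$ time. They also showed that $F$ can have $\Omega((nm)^2)$ pieces even when both polygons are *orthogonal*, meaning that all edges are horizontal or vertical. For convex polygons, Chan and Hair [6] achieve $O(n+m)$ expected time.

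The best bound I know for orthogonal polygons is the main theorem of Abrahamsen et al. [1]. As usual, arithmetic operations and comparisons take unit time.

**Theorem.** *Given orthogonal polygons $P$ and $Q$ with $n$ and $m$ vertices, a translation maximizing $F$ can be computed deterministically in $O((nm)^{3/2}\log(nm))$ time.*

The proof in [1] is the only earlier one I know. It cuts both polygons into rectangles and represents each pair of rectangles by 18 weighted slabs. It accumulates their weights in a segment-tree sweep and handles certain "heavy" rows separately. It batches the remaining candidate translations into windows. Each window is searched with a three-dimensional convex hull and the Dobkin–Kirkpatrick query structure [8], both used as black boxes.

**What is new.** The bound is the same, and we keep the candidate grid and the square-root batching of [1]. The proof is simpler in two ways.

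1. We write $F$ in closed form, with one term for each pair of vertices. The reduction to windows then becomes one identity, whose coefficients are running sums. This removes the rectangles, the slabs, the segment tree and the heavy rows (Sections 2 and 3).
2. We search a window by a three-step recursion on sorted arrays, proved in full. This removes both three-dimensional black boxes (Section 4).

A reader who accepts the black boxes of [1] has a complete proof at the end of Section 3.

**Sources of ideas.** Writing an orthogonal shape as a signed sum of quadrants is a known device; see Esperança and Samet [10]. Section 4 treats a three-dimensional hull as a moving planar hull, as Chan does in [4], although we never construct it. Discarding columns while searching for row maxima is in the spirit of Aggarwal et al. [2]. Shrinking an instance before dividing it follows Eppstein [9] and Chan [5]. Searching a sample and then repairing the answer locally is the idea behind fractional cascading [7] and the hierarchy in [8].

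The paper [1] also contains conditional lower bounds for polygons with diagonal edges. Those are separate results and are not treated here.

## 2. A formula for the overlap

Orient each boundary so that the interior is on the left, and discard vertices with a straight angle. Each vertex $p=(p_1,p_2)$ is then an endpoint of exactly one horizontal edge. Put $\sigma(p)=+1$ if this edge starts at $p$, and $\sigma(p)=-1$ if it ends there. Write $t_+=\max(t,0)$.

**Lemma 1.** *With $p$ and $q$ ranging over the vertices of $P$ and $Q$,*
$$F(x,y)=\sum_{p,q}\sigma(p)\sigma(q)\,(x-p_1+q_1)_+\,(y-p_2+q_2)_+ .$$

*Proof.* Compare points coordinatewise, and let $[\,\cdot\,]$ be $1$ if the enclosed statement holds and $0$ otherwise.

Take a point $z$ that shares no coordinate with a vertex, and walk vertically up to $z$ from far below. We enter $P$ whenever we cross a rightward edge, and leave it whenever we cross a leftward edge. For a horizontal edge from $p$ to $p'$, the number $[p\le z]-[p'\le z]$ is $+1$ in the first case, $-1$ in the second, and $0$ if the edge is not crossed. Summing over the horizontal edges gives
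$$[z\in P]=\sum_p\sigma(p)\,[p\le z].$$

A half-turn preserves the signs, so the same identity applied to $-Q$ and $-z$ gives $[z\in Q]=\sum_q\sigma(q)\,[z\le q]$. Hence, for almost all $z$,
$$[z\in P\cap(Q+(x,y))]=\sum_{p,q}\sigma(p)\sigma(q)\,[\,p\le z\le q+(x,y)\,].$$
Integrating over $z$ proves the lemma. ∎

We have thus written
$$F(x,y)=\sum_{k=1}^{N}w_k\,(x-a_k)_+\,(y-b_k)_+,\qquad N\le nm. \tag{1}$$

Let $X=\{a_1,\dots,a_N\}$ and $Y=\{b_1,\dots,b_N\}$. For fixed $y$, the function $F(\cdot,y)$ is bounded, continuous and piecewise linear, with all breakpoints in $X$. So we can move any $x$ into $X$ without decreasing $F$, and then likewise move $y$ into $Y$. It therefore suffices to maximize $F$ on the grid $X\times Y$.

## 3. Cutting the grid into windows

We use the following lemma, proved in Section 4.

**Lemma 2.** *Let $C$ and $R$ be nonempty sorted sets of reals, and put $s=|C|+|R|$. Suppose that*
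$$M(x,y)=x\,\alpha(y)+\beta(y)+y\,\gamma(x)+\delta(x), \tag{2}$$
*where $\alpha,\beta$ are given as tables on $R$, and $\gamma,\delta$ as tables on $C$. In $O(s\log s)$ total time we can find, for every $y\in R$, an $x\in C$ maximizing $M(x,y)$.*

*Proof of the Theorem.* Number the terms of (1) so that $a_1\le\dots\le a_N$, and keep a second list of them sorted by $b_k$. Let $r=\lceil\sqrt N\rceil$. Cut $1,\dots,N$ into at most $r$ blocks of at most $r$ consecutive indices. For a block $B$, put $C=\{a_k:k\in B\}$. It suffices to maximize $F$ on $C\times Y$ in $O(N\log N)$ time.

Let $E$ be the set of indices before $B$. For $x\in C$, the indices in $E$ have $a_k\le x$. The indices after $B$ have $a_k\ge x$, so they contribute nothing to (1).

The set $A=\{k\in B:b_k\le y\}$ only grows as $y$ increases. So $Y$ splits into at most $r+1$ intervals $R$, on each of which $A$ is constant. On the *window* $C\times R$, formula (1) reads
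$$F(x,y)=\sum_{k\in E}w_k\,(x-a_k)\,(y-b_k)_+\;+\;\sum_{k\in A}w_k\,(x-a_k)_+\,(y-b_k).$$
This has the form (2), with
$$
\begin{aligned}
\alpha(y)&=\sum_{k\in E}w_k(y-b_k)_+, &\qquad \beta(y)&=-\sum_{k\in E}w_ka_k(y-b_k)_+,\\
\gamma(x)&=\sum_{k\in A}w_k(x-a_k)_+, &\qquad \delta(x)&=-\sum_{k\in A}w_kb_k(x-a_k)_+ .
\end{aligned}
$$

Each of these functions can be tabulated in one pass through sorted lists, using two running sums, because
$$\sum_k c_k(t-t_k)_+=t\sum_{t_k\le t}c_k-\sum_{t_k\le t}c_kt_k .$$
Thus splitting $Y$ and tabulating $\alpha,\beta$ on all of $Y$ takes $O(N)$ time per block. Tabulating $\gamma,\delta$ on $C$ takes $O(r)$ time per window.

Now apply Lemma 2 to each window of the block. The sizes $|C|+|R|$ sum to at most $r(r+1)+N=O(N)$, so the block takes $O(N\log N)$ time. All blocks together take $O(N^{3/2}\log N)$ time. ∎

Maximizing (2) over $x$ is an extreme-point query for the points $(x,\gamma(x),\delta(x))$ in the direction $(\alpha(y),y,1)$. So Lemma 2 follows at once from the three-dimensional tools used in [1]. We now prove it without them.

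## 4. Proof of Lemma 2

Call the elements of $C$ *columns* and those of $R$ *rows*. The *winner* of a nonempty set $L\subseteq C$ in row $y$ is the leftmost $x\in L$ that maximizes $M(x,y)$. It is also the winner of every subset of $L$ that contains it.

### Exposed columns

For columns $u<x<v$, say that the pair $u,v$ *covers* $x$ in row $y$ if
$$(v-u)\,M(x,y)\le(v-x)\,M(u,y)+(x-u)\,M(v,y). \tag{3}$$
This says that, in the graph of $M(\cdot,y)$, the point at $x$ lies on or below the chord from $u$ to $v$. A column $x\in L$ is *exposed in $L$* in row $y$ if no pair from $L$ covers it there. A winner is always exposed. An exposed column stays exposed when other columns are deleted.

The terms $x\,\alpha(y)+\beta(y)$ of (2) are affine in $x$, so they cancel from (3). What remains is a linear inequality in $y$. This gives the only property of $M$ that we need:

> **(∗)** The rows in which a given pair covers $x$ form a prefix or a suffix of $R$. Consequently, a column that is exposed in $L$ in two rows is exposed in $L$ in every row between them.

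To *scan* $L$ in a row means to run the Graham scan [3, 11]. Push the columns onto a stack from left to right. Before pushing $v$, repeatedly pop the top column while it is covered by $v$ and the column beneath it, and record that pair.

A pop never lowers the polygonal line through the unpopped points, and the final line bends strictly downward at each inner vertex. Hence the survivors are exposed. So in $O(|L|)$ time, a scan finds the exposed columns and a covering pair for every other column.

### The algorithm

The procedure $\mathrm{Solve}(L,J)$ takes a sorted array $L\subseteq C$ and an interval $J$ of rows. It returns the winner of $L$ in each row of $J$. We start with $\mathrm{Solve}(C,R)$.

If $J$ is empty or $|L|\le2$, the procedure answers directly. Otherwise it performs three steps.

1. **Thin.** Scan $L$ in the first and last rows of $J$, and let $D$ be the sorted array of columns exposed in both. By (∗), they are exposed in $L$ in all rows of $J$. Form $K$ from $L$ by deleting all members of $D$ except the 3rd, 6th, 9th, and so on.

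2. **Split.** Let $y_0$ be the median row of $J$, and let $J^-$ and $J^+$ be the rows of $J$ before and after it. Find the winner of $K$ in row $y_0$ directly. Scan $K$ in row $y_0$, and make two copies $K^-,K^+$ of $K$. For each unexposed column, test whether its recorded pair also covers it in the first row of $J$. If so, delete the column from $K^-$; if not, delete it from $K^+$. Call $\mathrm{Solve}(K^-,J^-)$ and $\mathrm{Solve}(K^+,J^+)$.

3. **Repair.** For each row of $J$, let $c$ be the column found for it in Step 2. Return the winner among $c$ and the two nearest members of $D$ on each side of $c$, as far as these exist.

### Correctness

We use induction on $|J|$. Since $|L|\ge3$, the set $K$ is nonempty. By (∗), a column deleted from $K^-$ is covered by a pair from $K$ in every row of $J^-$, so it is not the winner of $K$ in any of these rows. The same holds for $K^+$ and $J^+$. Hence Step 2 finds the winner $c$ of $K$ in each row $y\in J$.

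Let $x$ be the winner of $L$ in row $y$, and suppose $x\ne c$. Then $x\in D\setminus K$. No column $d\in D\cap K$ lies strictly between $c$ and $x$. Indeed, we would have
$$M(d,y)\le M(c,y)\le M(x,y),$$
so $c$ and $x$ would cover $d$, which is exposed in $L$.

Among any three consecutive members of $D$, one belongs to $K$. Therefore at most one member of $D$ lies strictly between $c$ and $x$, and Step 3 returns $x$.

### Running time

A call takes $O(1+|L|+|J|)$ time, apart from its recursive calls. To make Step 3 take constant time per row, let each entry of $K^\pm$ store its position in $L$, and let each entry of $L$ store the number of members of $D$ to its left.

The recursion has depth $O(\log s)$ and at most $2|R|+1$ calls. Calls at the same depth have disjoint row intervals. It remains to bound the total length $S_i$ of the arrays $L$ at depth $i$.

**Claim.** *At each depth, a column $x$ belongs to $L\setminus D$ in at most two of the calls that reach Step 1.*

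*Proof.* Among these calls, take those with $x\in L$ and order them by their row intervals. Let $\mathrm{Solve}(L,J)$ be one that is neither first nor last.

Its lowest common ancestor with the first one passed $x$ to both of its children. So $x$ was exposed in that ancestor's set $K\supseteq L$ in the ancestor's median row, which comes before $J$. Thus $x$ is exposed in $L$ in some row before $J$. Symmetrically, it is exposed in $L$ in some row after $J$. By (∗), it is exposed in $L$ throughout $J$, so $x\in D$. ∎

Each of the two children of a call receives at most $|K|\le|L\setminus D|+|L|/3$ columns. By the Claim,
$$S_0=|C|,\qquad S_{i+1}\le 2\left(2|C|+\tfrac13S_i\right).$$
By induction, $S_i\le12|C|$ for all $i$. Each depth therefore costs $O(s)$, and the total time is $O(s\log s)$. This proves Lemma 2 and completes the proof of the Theorem. ∎
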